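\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\ct}{ct}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\MM}{\mathbb M}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short existence proof for CMC surfaces]{A Short Proof of the Existence of Constant Mean Curvature Surfaces in Asymptotically Flat and Asymptotically Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
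Mazurowski and Zhu showed that an asymptotically flat $3$-manifold with scalar curvature $R\ge0$ contains a compact, almost-embedded, free boundary surface of any constant mean curvature $c>0$, and that the same holds for $c>2$ in an asymptotically hyperbolic $3$-manifold with $R\ge-6$. We give one short proof of both theorems. A smooth inverse mean curvature flow coming out of a point is obtained directly from the implicit function theorem, so that neither weak solutions nor their regularity theory is needed. Min-max is then carried out in a compact manifold, and the Heintze--Karcher and Willmore inequalities keep part of the resulting surface in the original one. No rate of decay is required of the metric.
\end{abstract}

\maketitle

\section{Introduction}

The min-max theory of Almgren \cite{Alm}, Pitts \cite{Pitts} and Schoen--Simon \cite{SS} produces a minimal hypersurface in every closed Riemannian manifold of dimension three to seven. X.~Zhou and J.~J.~Zhu \cite{ZZ1,ZZ2} extended it to the functional
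\[
A^h(\Omega)=\area(\bd\Omega)-\int_\Omega h,
\]
whose critical points have boundary of mean curvature $h$. In particular they found closed hypersurfaces of every constant mean curvature (CMC). The free boundary theory is due to A.~Sun, Z.~Wang and X.~Zhou \cite{SWZ}.

X.~Zhou \cite{ZhouICM} conjectured that closed CMC hypersurfaces of every mean curvature $c>0$ also exist in asymptotically flat manifolds of low dimension without boundary. The obstacle is that a min-max sequence may run off to infinity as a round sphere of radius $2/c$. Mazurowski \cite{Maz} showed that in dimension three this does not happen if the mountain pass value of $A^c$ is strictly smaller than it is in $\R^3$.

\subsection{The main theorem and the new proof}
Mazurowski and Jintian Zhu \cite{MZ} established this strict inequality when the scalar curvature is non-negative and the end is not Euclidean. They deduced the following theorem.

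\begin{theorem}[\cite{MZ}]\label{thm:flat}
If $(M^3,g)$ is complete and asymptotically flat, with or without boundary, and $R\ge0$, then every $c>0$ is the mean curvature of some compact, almost-embedded, free boundary CMC surface in $M$.
\end{theorem}

Here \emph{almost-embedded} means smoothly immersed and locally a union of embedded sheets, which may touch each other or $\bd M$ but do not cross. \emph{Free boundary} means that the boundary of the surface, which may be empty, lies in $\bd M$ and that the surface is orthogonal to $\bd M$ along it.

To our knowledge the proof in \cite{MZ} is the only one available. It starts from the weak inverse mean curvature flow out of a point $p$, constructed by Huisken and Ilmanen \cite{HI}. The leaves of this flow have sub-Euclidean isoperimetric ratio by work of Y.~Shi \cite{Shi}, but the flow may jump. Most of \cite{MZ} is spent showing that it is smooth for a long time when $p$ is far out. The argument uses smoothing by mean curvature flow, curvature estimates for weak and for star-shaped flows, the resolution of the Willmore conjecture, the rigidity of nearly umbilical surfaces, a Stampacchia iteration and Krylov's estimates.

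We keep the strategy of \cite{Maz,MZ}: use inverse mean curvature flow to get below the Euclidean min-max value, and then rule out escape to infinity. Both steps are carried out differently.

For the first step, one smooth flow out of $p$ is all that is needed, and it can be constructed directly. Write the leaves as radial graphs $|x|=\exp(t/2+e^{t/2}v(\theta,t))$ about $p$. In Euclidean space $v=0$ is a solution, and the linearized operator is
\[
2\bd_t-\tfrac12\Delta_{\Sp}+1 .
\]
Because the zeroth order term is positive, this operator is invertible on bounded functions over the whole interval $(-\infty,T]$. The implicit function theorem then gives the flow for all nearby metrics (Theorem \ref{thm:flow}). We neither prove nor need the assertion of \cite{MZ} that the \emph{weak} flow is smooth.

For the second step, \cite{Maz,MZ} cut off the prescribed mean curvature near infinity. This requires adapting the proof of the min-max theorem to a barrier, and the area is bounded in \cite{Maz} by Struwe's monotonicity trick. We instead close up the end with a large flat torus, so that the compact theory can be quoted. The Heintze--Karcher inequality shows that a critical point satisfies $A^c(\Omega)\ge(\frac13-\eps)\area(\bd\Omega)-C$, which bounds the area. If $\bd\Omega$ escapes to infinity, then $C$ can be taken to be zero, and Willmore's inequality gives $\area(\bd\Omega)\ge16\pi/c^2-\eps$. The product of $\frac13$ and $16\pi/c^2$ is exactly the Euclidean min-max value, so escape is impossible below that value.

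Several of these ideas are borrowed. The volume comparison along the flow is due to Brendle--Chodosh \cite{BC} and Shi \cite{Shi}, and rests on Geroch's monotonicity formula \cite{Ger}. Perturbative constructions related to ours are Ye's small CMC spheres \cite{Ye} and the ancient flows of Choi--Mantoulidis \cite{CM}. An asymptotically flat end is closed up with a large round sphere in \cite{Shi}, following Bray \cite{Bray}, in order to study the isoperimetric problem. The use of the Heintze--Karcher inequality \cite{HK} on CMC boundaries is familiar from the proof of Alexandrov's theorem by Montiel and Ros \cite{MR}.

\subsection{The asymptotically hyperbolic case}
The second main result of \cite{MZ} is the following.

\begin{theorem}[\cite{MZ}]\label{thm:hyp}
If $(M^3,g)$ is complete and asymptotically hyperbolic, with or without boundary, and $R\ge-6$, then every $c>2$ is the mean curvature of some compact, almost-embedded, free boundary CMC surface in $M$.
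\end{theorem}

In \cite{MZ} this takes a second regularity argument for the flow and, for lack of an area bound, an analysis of limit laminations by Alexandrov reflection. Our argument proves the two theorems at once, with a closed hyperbolic manifold in place of the torus. It uses the scalar curvature bound only outside a compact set, and it needs no rate of convergence of the metric at infinity.

\subsection{Organization}
Section \ref{sec:flow} constructs the flow and the sweep-out. Section \ref{sec:minmax} recalls the min-max theory in compact manifolds, which is the only deep result we quote, and proves Theorems \ref{thm:flat} and \ref{thm:hyp}. The appendix records an elementary fact about H\"older spaces.

\section{Sweep-outs from smooth inverse mean curvature flows}\label{sec:flow}

Let $\kappa=0$ in the flat case and $\kappa=1$ in the hyperbolic case. We write the simply connected space of curvature $-\kappa$ as $\MM=(\R^3,\bar g)$, where
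\[
\bar g=\frac{d\rho^2}{1+\kappa\rho^2}+\rho^2g_{\Sp},\qquad \rho=|x| .
\]
This metric is smooth, and $\bar g_{ij}(0)=\delta_{ij}$. Throughout the paper, $(M^3,g)$ is smooth, connected and complete, with compact and possibly empty boundary. We assume that the complement of a compact set in $M$ is identified with the complement of a ball in $\MM$, and that
\begin{equation}\label{eq:asymp}
\sum_{k=0}^3|\bar\nabla^k(g-\bar g)|_{\bar g}\to0\quad\text{at infinity}.
\end{equation}
The asymptotically flat and asymptotically hyperbolic manifolds of \cite{MZ} satisfy \eqref{eq:asymp}. We fix a constant $c>2\kappa$.

The sphere $\{\rho=e^{t/2}\}$ in $\MM$ has area $4\pi e^t$. Its mean curvature and enclosed volume are
\[
\bar H(t)=2\sqrt{e^{-t}+\kappa},\qquad \bar V(t)=\int_{-\infty}^t\frac{4\pi e^s}{\bar H(s)}\,ds .
\]
The function $\bar A(t)=4\pi e^t-c\bar V(t)$ has derivative $4\pi e^t(1-c/\bar H(t))$. It therefore increases strictly from $0$ until the time $t_c$ at which $\bar H(t_c)=c$, and then decreases strictly to $-\infty$. Set
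\[
a_c=4\pi e^{t_c}=\frac{16\pi}{c^2-4\kappa},\qquad V_c=\bar V(t_c),\qquad \omega_c=\bar A(t_c)=a_c-cV_c>0 .
\]

A \emph{mountain pass path} for $A^h$ is a family $\{U_t\}_{t\in[0,1]}$ of sets of finite perimeter, all contained in one compact set, which is $\mathbf F$-continuous and satisfies $U_0=\emptyset$ and $A^h(U_1)<0$. Here $\mathbf F$-continuity means that the sets vary continuously in $L^1$ and their boundaries vary continuously as varifolds. Perimeter is always measured in the interior of the manifold. This section proves the following.

\begin{proposition}\label{prop:sweep}
Suppose that $R\ge-6\kappa$ outside a compact set. Then either $M$ contains an embedded sphere with $H\equiv c$, or there is a mountain pass path for $A^c$ in $M$ with $\max_tA^c(U_t)<\omega_c$.
\end{proposition}

\subsection{Existence of a smooth flow from a point}

\begin{theorem}\label{thm:flow}
Let $T\in\R$. For every point $p$ sufficiently far out in the end of $M$, there is a smooth family of embedded spheres $\Sigma_t=\bd\Omega_t$, $t\in(-\infty,T]$, which have $H>0$ and move outward with normal speed $1/H$. The regions $\Omega_t$ lie in a ball about $p$ whose radius depends only on $T$, and
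\begin{equation}\label{eq:birth}
\vol(\Omega_t)\to0,\qquad e^{-t}\area(\Sigma_t)\to4\pi,\qquad\int_{\Sigma_t}H^2\to16\pi\qquad\text{as }t\to-\infty .
\end{equation}
\end{theorem}

Fix $\alpha\in(0,1)$ and put $Q=\Sp\times(-\infty,T]$. Let
\[
\mathcal X=C^{2+\alpha,1+\alpha/2}(Q),\qquad\mathcal Y=C^{\alpha,\alpha/2}(Q)
\]
be the parabolic H\"older spaces of bounded functions, with norms taken over all of $Q$. Both are Banach algebras, and both contain the function $r=e^{t/2}$.

\begin{lemma}\label{lem:linear}
The operator
\[
\mathcal Lv=2v_t-\frac{\Delta_{\Sp}v}{2(1+\kappa e^t)}+v
\]
is an isomorphism from $\mathcal X$ to $\mathcal Y$.
\end{lemma}

\begin{proof}
Given $\varphi\in\mathcal Y$, solve $\mathcal Lv_n=\varphi$ on $\Sp\times[-n,T]$ with $v_n(\cdot,-n)=0$. The maximum principle gives $|v_n|\le\sup|\varphi|$. The interior Schauder estimates \cite{Kry} then bound the $C^{2+\alpha,1+\alpha/2}$ norm of $v_n$ on $\Sp\times[\tau-1,\tau]$ by $C\|\varphi\|_{\mathcal Y}$, with $C$ independent of $n$ and of $\tau\in[2-n,T]$. So a subsequence converges to a solution $v\in\mathcal X$ of $\mathcal Lv=\varphi$.

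If $v\in\mathcal X$ and $\mathcal Lv=0$, then the maximum principle gives $|v(\cdot,t)|\le e^{(s-t)/2}\sup|v|$ for all $s<t$. Hence $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Let $D=\{|x|\le2e^{T/2}\}$, and let $\mathcal G$ be the set of $C^3$ metrics on $D$ with $g_{ij}(0)=\delta_{ij}$, with the $C^3$ topology. Pull back $g$ by an isometry of $\MM$ taking $0$ to $p$. By \eqref{eq:asymp}, the result converges to $\bar g$ in $C^3_{\rm loc}$ as $p\to\infty$. After a further linear change of coordinates, which tends to the identity, it also equals $\delta_{ij}$ at the origin. It therefore suffices to construct the flow out of the origin for every smooth $g\in\mathcal G$ close to $\bar g$.

\smallskip
\emph{Step 1. The equation.} For a small function $w$ on $Q$, consider the spheres
\[
\Sigma_t=\{x=re^{w(\theta,t)}\theta:\theta\in\Sp\}.
\]
Extend $w(\cdot,t)$ to be homogeneous of degree zero, and put $f=\log|x|-w$. Then $\Sigma_t=\{f(\cdot,t)=t/2\}$ has outward normal speed $(\frac12+w_t)/|df|_g$, where $d$ is the spatial differential. The equation to be solved is thus
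\begin{equation}\label{eq:imcf}
\Big(\frac12+w_t\Big)\frac{H}{|df|_g}-1=0 .
\end{equation}
With $\nu=\nabla f/|df|_g$ we have
\begin{gather*}
\frac{H}{|df|_g}=\frac{(g^{ij}-\nu^i\nu^j)(\bd_i\bd_jf-\Gamma_{ij}^k\bd_kf)}{|df|_g^2},\\
|x|\,\bd f=\theta-\bd w(\theta),\qquad|x|^2\,\bd^2f=I-2\,\theta\otimes\theta-\bd^2w(\theta).
\end{gather*}
Multiply the numerator and the denominator by $|x|^2$. This shows that the left side of \eqref{eq:imcf} has the form $F(\theta,z)$, where
\[
z=\big(w_t,\ \bd w(\theta),\ \bd^2w(\theta),\ g(x)-\delta,\ |x|\,\bd g(x)\big).
\]
The function $F$ does not depend on $t$ or on the metric. It is smooth on the convex set of those $z$ for which $|\bd w|<1$ and $g(x)$ is positive definite, and $F(\theta,0)=0$.

Now substitute $w=rv$ with $v\in\mathcal X$ small, so that $x=re^{rv}\theta$. Since $g(0)=\delta$, we have $z=rZ$, where
\[
Z=\Big(v_t+\frac v2,\ \bd v,\ \bd^2v,\ e^{rv}\theta^k\int_0^1(\bd_kg)(sx)\,ds,\ e^{rv}\,\bd g(x)\Big).
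\]
Dividing \eqref{eq:imcf} by $r$, we arrive at the equation
\[
\mathcal F(g,v):=\Big(\int_0^1F_z(\theta,srZ)\,ds\Big)\cdot Z=0 .
\]
No negative power of $r$ occurs here. The functions $\bd g$ and $x\mapsto\int_0^1(\bd g)(sx)\,ds$ lie in $C^2(D)$ and depend continuously on $g\in\mathcal G$. So $\mathcal F$ is built from bounded linear maps, products in $\mathcal Y$, and compositions with $C^2$ functions. By Lemma \ref{lem:comp}, $\mathcal F$ maps a neighborhood of $(\bar g,0)$ in $\mathcal G\times\mathcal X$ continuously to $\mathcal Y$, and it has a continuous derivative in $v$.

\smallskip
\emph{Step 2. The linearization.} Let $g=\bar g$. Up to terms quadratic in the derivatives of $w$,
\[
|df|_{\bar g}=\frac{\sqrt{1+\kappa\rho^2}}{\rho},\qquad H=\Div\nu=\frac{2\sqrt{1+\kappa\rho^2}}{\rho}-\frac{\Delta_{\Sp}w}{\rho\sqrt{1+\kappa\rho^2}} .
\]
So the left side of \eqref{eq:imcf} vanishes at $w=0$, and its linearization there is $2w_t-\Delta_{\Sp}w/(2+2\kappa r^2)$. In terms of $v$, this says that
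\[
\mathcal F(\bar g,0)=0,\qquad D_v\mathcal F(\bar g,0)=\mathcal L .
\]
By Lemma \ref{lem:linear} and the implicit function theorem, $\mathcal F(g,v)=0$ has a solution $v\in\mathcal X$ for every $g\in\mathcal G$ near $\bar g$, and $v\to0$ as $g\to\bar g$.

\smallskip
\emph{Step 3. Properties of the solution.} Since $w_t$ is small, \eqref{eq:imcf} gives $H>0$. Hence $w_t=|df|_g/H-\frac12$ is a parabolic equation for $w$. When $g$ is smooth, difference quotients and the Schauder estimates show that its $C^{2+\alpha,1+\alpha/2}$ solution is smooth. As $t\to-\infty$, we have $w=O(r)$ in $C^2(\Sp)$, so $r^{-1}\Sigma_t$ converges in $C^2$ to the unit sphere. At the same time the rescaled metrics $g_{ij}(r\,\cdot)$ converge to $\delta_{ij}$ in $C^1_{\rm loc}$. This gives \eqref{eq:birth}.
\end{proof}

\subsection{The sweep-out}

\begin{proof}[Proof of Proposition \ref{prop:sweep}]
Choose $T>t_c$ with $\bar A(T)<0$. Take the flow of Theorem \ref{thm:flow}, with $p$ so far out that $R\ge-6\kappa$ along it. Let $B$ and $K$ be the second fundamental form and the Gauss curvature of $\Sigma_t$. In the normal parametrization, the area element and the mean curvature satisfy
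\[
\bd_t\,d\sigma=d\sigma,\qquad\bd_tH=-\Delta H^{-1}-\big(|B|^2+\Ric(\nu,\nu)\big)H^{-1}.
\]
The first equation and \eqref{eq:birth} give $\area(\Sigma_t)=4\pi e^t$.

We next repeat Geroch's computation. By the Gauss equation $2\Ric(\nu,\nu)=R-2K+H^2-|B|^2$, the Gauss--Bonnet theorem and the inequality $|B|^2\ge H^2/2$,
\begin{align*}
\frac{d}{dt}\int_{\Sigma_t}H^2&=\int_{\Sigma_t}\Big(2K-R-|B|^2-2\frac{|\nabla H|^2}{H^2}\Big)\\
&\le8\pi+24\pi\kappa e^t-\frac12\int_{\Sigma_t}H^2 .
\end{align*}
Thus $e^{t/2}\big(\int_{\Sigma_t}H^2-16\pi(1+\kappa e^t)\big)$ is non-increasing. By \eqref{eq:birth} it tends to $0$ as $t\to-\infty$, so
\[
\int_{\Sigma_t}H^2\le16\pi(1+\kappa e^t)=4\pi e^t\,\bar H(t)^2 .
\]
As in \cite{BC,Shi}, H\"older's inequality now yields
\begin{equation}\label{eq:vol}
\frac{d}{dt}\vol(\Omega_t)=\int_{\Sigma_t}\frac1H\ge\area(\Sigma_t)^{3/2}\Big(\int_{\Sigma_t}H^2\Big)^{-1/2}\ge\frac{4\pi e^t}{\bar H(t)}=\bar V'(t).
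\end{equation}
Integrating, we get $A^c(\Omega_t)\le\bar A(t)$. In particular $A^c(\Omega_T)<0$, and $A^c(\Omega_t)<\omega_c$ for $t\ne t_c$.

If equality holds throughout \eqref{eq:vol} at $t=t_c$, then $H$ is constant on $\Sigma_{t_c}$ and equal to $\bar H(t_c)=c$. This is the first alternative. Otherwise $\vol(\Omega_{t_c})>\bar V(t_c)$, and so $A^c(\Omega_{t_c})<\omega_c$ as well. Put $\Omega_{-\infty}=\emptyset$. By \eqref{eq:birth}, the family $\{\Omega_t\}$ is $\mathbf F$-continuous on the compact interval $[-\infty,T]$. After reparametrization it is the required path.
\end{proof}

\section{Min-max theory}\label{sec:minmax}

It remains to prove the following version of the existence criterion of \cite{Maz,MZ}. Scalar curvature plays no role in it.

\begin{theorem}\label{thm:criterion}
Suppose that $M$ admits a mountain pass path for $A^c$ with $\max_tA^c(U_t)<\omega_c$. Then $M$ contains a non-empty, compact, almost-embedded, free boundary surface with $H\equiv c$.
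\end{theorem}

\subsection{Compact manifolds}
Let $N$ be a compact, connected Riemannian $3$-manifold, possibly with boundary. We call $\Sigma=\bd\Omega$ a \emph{regular boundary} in $N$ if $\Sigma$ is a non-empty, compact, almost-embedded, free boundary surface whose touching set has zero area, and $\Sigma$ is the boundary, with multiplicity one, of $\Omega$ in the interior of $N$. We take $\Omega$ to be a union of components of $N\setminus\Sigma$. The unit normal $\nu$ points out of $\Omega$, and $H=\Div_\Sigma\nu$.

We quote the following from Sun--Wang--Zhou \cite[Theorems 3.11 and 2.9(i)]{SWZ}. For $\bd N=\emptyset$, see \cite{ZZ2} and \cite[Sections 1--3]{Zhou}.

\begin{theorem}\label{thm:SWZ}
There is a dense set $\mathcal S\subset C^\infty(N)$ with the following properties.
\begin{itemize}
\item[(a)] Let $h\in\mathcal S$ be positive, and let $\{U_t\}$ be a mountain pass path for $A^h$. Then there is a regular boundary $\Sigma=\bd\Omega$ with $H=h$, with weak Morse index at most one, and with $A^h(\Omega)\le\max_tA^h(U_t)$.
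\item[(b)] Let $h_n\in\mathcal S$ converge smoothly to $c$. Let $\Sigma_n$ be regular boundaries with $H=h_n$, weak Morse index at most one, and uniformly bounded area. Then a subsequence converges in the Hausdorff distance to a compact, almost-embedded, free boundary surface with $H\equiv c$.
\end{itemize}
\end{theorem}

\begin{rem}
In (a), $A^h(\Omega)$ is the width of the homotopy class of $\{U_t\}$ relative to its endpoints. The hypothesis in \cite{SWZ} is that this width exceeds the values at the endpoints, that is, that it is positive. This is automatic. Indeed, every path in the class contains a set of any given small volume $V$, and the relative isoperimetric inequality gives $A^h\ge C^{-1}V^{2/3}-V\max h>0$ on such a set.

Part (b) is only the convergence statement of the compactness theorem: the curvature estimates \cite[Theorem 2.8]{SWZ} give smooth convergence away from at most one point, and the singularity there is removable. It asserts nothing about the multiplicity or the touching set of the limit, for which one would want the limit function to lie in $\mathcal S$. The same passage to the limit is made in \cite[Section 4.2]{MZ}. Also as in \cite{MZ}, we do not impose the standing convention of \cite{SWZ} that $N$ is oriented, since sets of finite perimeter and their outer normals need no orientation.
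\end{rem}

\subsection{Two classical inequalities}
The first is a local form of the Heintze--Karcher inequality. Given $b>2k>0$, put
\[
J(\tau)=\cosh k\tau-\frac{b}{2k}\sinh k\tau,
\]
and let $\ell$ be the positive zero of $J$. In the space of curvature $-k^2$, the ball whose boundary has mean curvature $b$ has radius $\ell$, and the ratio of its volume to its boundary area is $\int_0^\ell J^2$. Hence
\begin{equation}\label{eq:ratio}
\int_0^\ell J^2\to\frac{V_c}{a_c}\qquad\text{as }(k^2,b)\to(\kappa,c).
\end{equation}

\begin{lemma}\label{lem:HK}
Let $\Sigma=\bd\Omega$ be a regular boundary in $N$ with $H\ge b$, and let $E\subset N$ be a connected open set that meets $\Sigma$. Suppose that the $(\ell+1)$-neighborhood of $E$ is disjoint from $\bd N$ and has $\Ric\ge-2k^2$. Then every point of $\Omega\cap E$ is within distance $\ell$ of $\Sigma$, and
\[
\vol(\Omega\cap E)\le\area(\Sigma)\int_0^\ell J^2 .
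\]
\end{lemma}

\begin{proof}
Let $d=\dist(\cdot,N\setminus\Omega)$, which on $\Omega$ is the distance to $\Sigma$. Suppose that $x\in E$ and $0<d(x)<\ell+1$. A shortest path from $\Sigma$ to $x$ has the form $\tau\mapsto\exp_y(-\tau\nu(y))$. Here, if several sheets pass through $y$, we use the one facing $x$. This geodesic has no focal point before $x$. By the comparison theorem of Heintze and Karcher \cite{HK}, the Jacobian of $(y,\tau)\mapsto\exp_y(-\tau\nu(y))$ along it is at most $J(\tau)^2$, and in particular $d(x)\le\ell$.

Thus $d$ takes no value in $(\ell,\ell+1)$ on $E$. Since $E$ is connected and $d$ vanishes somewhere on it, $d\le\ell$ on $E$. The volume bound follows from the area formula.
\end{proof}

The second is Willmore's inequality. The proof is Simon's first variation argument \cite{SimonW}, combined with Hessian comparison.

\begin{lemma}\label{lem:W}
Let $\Gamma$ be a closed immersed surface that passes through a point $y$ and lies in the geodesic ball $B_L(y)$. Suppose that $L$ is less than the injectivity radius at $y$, that the sectional curvature is at most $\lambda$ on $B_L(y)$, and that $\lambda L^2<\pi^2$. Then
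\[
\int_\Gamma(H^2+4\lambda)\ge16\pi .
\]
\end{lemma}

\begin{proof}
Let $d=\dist(y,\cdot)$, and let $\ct(s)$ be the principal curvature of a sphere of radius $s$ in the space of curvature $\lambda$. Then $\nabla^2d\ge\ct(d)\,(g-\nabla d\otimes\nabla d)$. The function $\phi(s)=\frac12\ct(s/2)$ is positive on $(0,L)$ and asymptotic to $1/s$ as $s\to0$. It satisfies
\[
\phi'=-\phi^2-\lambda/4,\qquad\phi\,\ct=\phi^2-\lambda/4 .
\]
So the vector field $X=\phi(d)\nabla d$ satisfies $\nabla X\ge(|X|^2-\lambda/4)\,g-2X\otimes X$. Taking the trace over $\Gamma$, we find for its tangential part that
\[
\Div_\Gamma X^\top\ge2\langle X,\nu\rangle^2-\frac\lambda2-H\langle X,\nu\rangle\ge-\frac{H^2+4\lambda}{8}.
\]
Integrate over $\Gamma\setminus B_\sigma(y)$ and let $\sigma\to0$. By the divergence theorem the left side tends to $-2\pi m$, where $m\ge1$ is the number of sheets through $y$.
\end{proof}

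\subsection{Closing up the end}
Let $\bar B_s\subset\MM$ be the closed geodesic ball of radius $s$ about the origin. For large $s$, let $M_s$ be the compact, connected part of $M$ enclosed by $\bd\bar B_s$.

For each large integer $j$, choose a closed manifold $\bar N_j$ of constant curvature $-\kappa$ with injectivity radius greater than $j+2$. For $\kappa=0$, take a large cubical torus. For $\kappa=1$, start from any closed hyperbolic $3$-manifold. Its fundamental group is residually finite by Malcev's theorem \cite{Mal}, and only finitely many conjugacy classes are represented by closed geodesics of length at most $2j+4$. Take the cover given by a normal subgroup of finite index that avoids these classes.

Remove a copy of $\bar B_{j+1}$ from $\bar N_j$ and glue in $M_{j+1}$. The result is a compact manifold $N_j$ with $\bd N_j=\bd M$. Give it the metric $g$ on $M_j$, the constant curvature metric outside $M_{j+1}$, and the metric $\bar g+\chi(s-j)(g-\bar g)$ in between. Here $s$ is the $\bar g$-distance from the origin, and $\chi$ is a fixed cut-off function, equal to $1$ near $0$ and to $0$ near $1$.

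For $s\le j$, the set $N_j\setminus M_s=\bar N_j\setminus\bar B_s$ is connected. By \eqref{eq:asymp}, the $C^3$ distance between the metrics of $N_j$ and $\bar N_j$ on this set tends to zero as $s\to\infty$, uniformly in $j$. This has the following consequence.
\begin{itemize}
\item[$(*)$] For all $L,\eps>0$ there is an $s$ such that, whenever $j\ge s$ and $y\in N_j\setminus M_s$, the ball $B_L(y)$ is disjoint from $\bd N_j$, its sectional curvatures are within $\eps$ of $-\kappa$, and the injectivity radius at $y$ exceeds $L$.
\end{itemize}
For the last assertion, note that on the ball of radius $L+1$ the map $\exp_y$ is $C^1$-close to the exponential map of $\bar N_j$, and so is an embedding.

\subsection{Behavior at infinity}

\begin{proposition}\label{prop:confine}
Let $0<\omega<\omega_c$, and let $j$ be sufficiently large. Suppose that $\Sigma=\bd\Omega$ is a regular boundary in $N_j$ with $|H-c|\le1/j$ and $A^c(\Omega)\le\omega$. Then there is an integer $i<j$ such that $\Sigma$ meets $M_i$ and is disjoint from $M_{i+1}\setminus M_i$.
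\end{proposition}

\begin{proof}
Suppose that there are counterexamples $\Sigma_j=\bd\Omega_j$ for a sequence of $j\to\infty$. They have the following property.
\begin{itemize}
\item[$(**)$] If $\Sigma_j$ meets $M_i$ for some integer $i<j$, then it meets each of the shells $M_{i+1}\setminus M_i,\ \dots,\ M_j\setminus M_{j-1}$.
\end{itemize}

\emph{Step 1. The areas are bounded.} Fix $\mu$ with
\[
\frac{\omega}{a_c}<\mu<\frac{\omega_c}{a_c}=1-\frac{cV_c}{a_c}.
\]
By \eqref{eq:ratio} we can choose $k^2>\kappa$ and $b\in(2k,c)$ such that $c\int_0^\ell J^2\le1-\mu$. Fix a large integer $s$ for which $(*)$ holds with $L=\ell+1$ and $\eps=k^2-\kappa$. Let $j$ be large. Since $\Sigma_j$ is non-empty, $(**)$ shows that it meets $E=N_j\setminus M_s$. Lemma \ref{lem:HK} therefore applies and gives
\begin{equation}\label{eq:key}
\omega\ge A^c(\Omega_j)\ge\mu\area(\Sigma_j)-c\vol(\Omega_j\cap M_s).
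\end{equation}
In particular $\area(\Sigma_j)$ is bounded independently of $j$.

\smallskip
\emph{Step 2. The regions $\Omega_j$ leave $M_s$.} By $(*)$ and the monotonicity formula for surfaces of bounded mean curvature \cite[\S17]{SimonGMT}, the area of $\Sigma_j\cap B_{1/4}(y)$ has a positive lower bound, independent of $j$ and of $y\in\Sigma_j\setminus M_s$. By Step 1, the size of any $\frac12$-separated subset of $\Sigma_j\setminus M_s$ is then uniformly bounded. So $\Sigma_j$ meets only a bounded number of the shells outside $M_s$. By $(**)$, there is an integer $C$ such that
\[
\Sigma_j\cap M_{j-C}=\emptyset
\]
for all large $j$. It follows that the components of $\Sigma_j$ are closed surfaces, and the bound on separated sets shows that their diameters in $N_j$ are uniformly bounded.

The connected set $M_{j-C}$ is now either contained in $\Omega_j$ or disjoint from it. In the first case, for large $j$, the points of $M_{s+1}\setminus M_s$ would lie in $\Omega_j\cap E$ at distance greater than $\ell$ from $\Sigma_j$. This contradicts Lemma \ref{lem:HK}. Hence $\Omega_j\cap M_s=\emptyset$, and \eqref{eq:key} becomes
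\[
\omega\ge\mu\area(\Sigma_j).
\]

\emph{Step 3. The areas are too large.} By Step 2 and $(*)$, Lemma \ref{lem:W} applies to any component of $\Sigma_j$, with a fixed $L$ and with $\lambda=-\kappa+o(1)$. Since $H=c+o(1)$, it gives
\[
\liminf_{j\to\infty}\area(\Sigma_j)\ge\frac{16\pi}{c^2-4\kappa}=a_c .
\]
Therefore $\omega\ge\mu a_c$, contrary to the choice of $\mu$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Choose $\omega$ with $\max_tA^c(U_t)<\omega<\omega_c$. Fix $j$ so large that Proposition \ref{prop:confine} holds and all the $U_t$ lie in $M_{j-1}$. We can then regard $\{U_t\}$ as a path in $N_j$. Choose functions $h_n\in\mathcal S$ on $N_j$ converging smoothly to $c$. For large $n$, the function $h_n$ is positive and $\{U_t\}$ is a mountain pass path for $A^{h_n}$. Theorem \ref{thm:SWZ}(a) gives regular boundaries $\Sigma_n=\bd\Omega_n$ with $H=h_n$ and, for large $n$,
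\[
A^c(\Omega_n)\le\max_tA^c(U_t)+2\vol(N_j)\sup|h_n-c|\le\omega .
\]
In particular $\area(\Sigma_n)\le\omega+c\vol(N_j)$.

After passing to a subsequence, Proposition \ref{prop:confine} holds for all the $\Sigma_n$ with the same $i<j$, and the $\Sigma_n$ converge to a surface $\Sigma$ as in Theorem \ref{thm:SWZ}(b). The limit meets $M_i$ and is disjoint from the interior of $M_{i+1}\setminus M_i$. So $\Sigma\cap M_i$ is a non-empty union of components of $\Sigma$. It lies in the region where the metric of $N_j$ is $g$, and it is the required surface.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:flat} and \ref{thm:hyp}]
Apply Proposition \ref{prop:sweep}, with $\kappa=0$ or $\kappa=1$ respectively. In the first alternative we already have an embedded sphere of mean curvature $c$. In the second, Theorem \ref{thm:criterion} provides the surface.
\end{proof}

\appendix
\section{Composition in H\"older spaces}

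\begin{lemma}\label{lem:comp}
Let $D\subset\R^n$ be compact and convex, and let $\mathcal U\subset\mathcal Y^n$ be the open set of maps whose image has closure in the interior of $D$. Then $(\psi,u)\mapsto\psi\circ u$ is continuous from $C^1(D)\times\mathcal U$ to $\mathcal Y$. On $C^2(D)\times\mathcal U$ it has a continuous derivative in $u$, given by $\xi\mapsto(\bd\psi\circ u)\cdot\xi$.
\end{lemma}

\begin{proof}
Continuity in the supremum norm is clear. For $q,q'\in Q$,
\[
\psi(u(q))-\psi(u(q'))=\Big(\int_0^1\bd\psi\big(su(q)+(1-s)u(q')\big)\,ds\Big)\cdot\big(u(q)-u(q')\big).
\]
Since $\bd\psi$ is uniformly continuous, the integral depends continuously on $(\psi,u)$, uniformly in $q$ and $q'$. This gives continuity in the H\"older seminorm. The second assertion follows from the first, applied to $\bd\psi$, and the identity
\[
\psi\circ(u+\xi)-\psi\circ u=\Big(\int_0^1\bd\psi\circ(u+s\xi)\,ds\Big)\cdot\xi.\qedhere
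\]
\end{proof}

\end{document}
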